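\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs,tabularx}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear]{natbib}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Linearity without expected utility]{Linearity Without Expected Utility: What Aggregate Tests of Independence Reveal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\citet{GP} characterize random expected utility by four axioms. Between-subject experiments on the Allais paradox test one of them, Linearity. We determine whether that axiom is enough when choices come from a population with continuous and monotone preferences. In general it is not: a population can satisfy Linearity on every menu and have every such preference in its support. It is enough when preferences are locally linear almost everywhere, and then menus of three lotteries suffice. In that case the tests reveal that individuals satisfy betweenness, and they exclude no betweenness preference from the support. Tests on pairs do not reveal even betweenness.
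\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The independence axiom describes one person, but it is often tested on groups. Since \citet{Allais} and \citet{KT}, much of the evidence against expected utility has taken the form of a difference between two choice frequencies. Such a difference refutes the theory for somebody in the group. This paper is about what one may conclude when there is no difference.

Suppose that one group chooses between lotteries $p$ and $q$. A second group, drawn from the same population, chooses between $\alpha p+(1-\alpha)r$ and $\alpha q+(1-\alpha)r$. If everyone maximizes expected utility, the two frequencies agree, however much tastes vary. \citet{GP} call this property \df{Linearity}, and they observe that it is what the experiments test. The common ratio and common consequence designs are special cases.

Linearity is one of four axioms in their characterization of random expected utility. Two others, monotonicity in the menu and a continuity condition, hold for any population with continuous preferences and no ties. The fourth is \df{Extremeness}: a mixture of other available lotteries is never chosen. It is assumed separately, and an experiment with two options per question cannot test it. The theorem therefore leaves open the converse that experimental practice needs. If a population of agents who respect stochastic dominance passes every test of Linearity, does it behave as a random expected utility model? And which preferences can its members have?

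These questions matter because individual departures from expected utility can point in opposite directions. \citet{MNOSS}, for example, find no systematic common ratio effect in aggregate valuations, but substantial heterogeneity across subjects. One would like to know how much can cancel.

The closest work is by Lin. \citet{Lin20} gives an example of choice frequencies that are consistent both with random expected utility and with random non-expected utility. \citet{Lin26} shows that frequencies identify the distribution of preferences under disappointment aversion, but not within the betweenness class of \citet{Dekel}. Those non-uniqueness results place every agent in the betweenness class from the start, so Extremeness holds by assumption. We make no such assumption, and we determine the whole set of preferences that a passing population can contain.

The answer turns on one regularity condition. Call a preference \df{tame} if, near almost every lottery, it is approximated by an expected utility preference, in the spirit of \citet{Machina}. Kinks are allowed, and the usual parametric models are tame. Table~\ref{tab:summary} lists the results.

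\begin{table}[ht]
\footnotesize\centering
\begin{tabularx}{\textwidth}{llXX}
\toprule
Preferences & Linearity on & Are the frequencies those of random expected utility? & What can the support contain?\\
\midrule
Continuous & all menus & Not necessarily & Every preference\\ \addlinespace
Tame & pairs and triples & Yes, on all menus & Exactly the betweenness preferences\\ \addlinespace
Tame & pairs & Yes on pairs, not necessarily on triples & Preferences that violate betweenness; in a finite design, any ranking\\
\bottomrule
\end{tabularx}
\caption{What passing the tests implies. All preferences respect stochastic dominance.}\label{tab:summary}
\end{table}

Without tameness, Linearity excludes nothing. Proposition~\ref{prop:anything} constructs a population with full support in which the distribution of the entire ranking is unaffected by mixing. Thus continuity and dominance cannot replace Extremeness in the Gul--Pesendorfer theorem.

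With tameness, Extremeness is redundant (Proposition~\ref{prop:local}). Linearity on menus of at most three lotteries forces almost every agent to satisfy betweenness, and it forces random expected utility on menus of all sizes. Conversely, one population that passes all the tests has every betweenness preference in its support (Proposition~\ref{prop:triples}). The number three cannot be lowered to two (Proposition~\ref{prop:pairs}).

One finer question is not settled here. We do not identify the largest support of a tame population that passes all of the infinitely many tests on pairs. We show that it goes beyond betweenness, and that no finite design on pairs excludes any ranking.

Sections~\ref{sec:anything} and~\ref{sec:tame} state the results, and Section~\ref{sec:implications} draws out their lessons for experiments. Proofs are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}

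\subsection{Lotteries and preferences}
The prizes are $z_0<z_1<\dots<z_n$, with $n\ge2$. We describe a \df{lottery} by the vector $p\in\R^n$ in which $p_i$ is the probability of receiving at least $z_i$. The set of lotteries is then
\[
\Delta=\{p\in\R^n:1\ge p_1\ge\dots\ge p_n\ge0\}.
\]
Mixtures are convex combinations, and first-order stochastic dominance is the coordinatewise order. The best lottery is $\one=(1,\dots,1)$ and the worst is $0$. We write $e_i$ for the unit vectors.

A \df{preference} is a complete, transitive and continuous relation on $\Delta$ under which $p\succ q$ whenever $p\ge q$ and $p\ne q$. It has a unique continuous utility $V$ with $V(t\one)=t$ for $t\in[0,1]$, and we identify the preference with $V$. Let $\cP$ be the set of preferences, with the uniform metric. Any continuous and strictly increasing $Y:\Delta\to\R$ represents some member of $\cP$. If $Y$ is within $\ep$ of $V_0\in\cP$, that member is within $2\ep$ of $V_0$, because $Y(p)=Y(t\one)$ implies $|V_0(p)-t|\le2\ep$.

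Let $U=\{u\in\R^n_+:\sum_iu_i=1\}$, let $U^\circ$ be its relative interior, and let $\lambda$ be the uniform distribution on $U$. The \df{expected utility} preferences are $V(p)=u\cdot p$ with $u\in U^\circ$. Here $u_i$ is the utility gain from $z_{i-1}$ to $z_i$.

\subsection{Betweenness and tameness}
A preference satisfies \df{betweenness} if
\begin{equation}\label{eq:btw}
\min\{V(p),V(q)\}\le V(\alpha p+(1-\alpha)q)\le\max\{V(p),V(q)\}
\end{equation}
for all $p,q\in\Delta$ and $\alpha\in[0,1]$. These preferences form a closed subset $\cB$ of $\cP$. It contains weighted utility \citep{Chew} and disappointment aversion \citep{Gul}. The next lemma is the representation of \citet{Dekel} in our coordinates. We include its short proof.

\begin{lemma}\label{lem:dekel}
If $V\in\cB$, there is a continuous $u:(0,1)\to U^\circ$ such that $V(y)-v$ and $u(v)\cdot y-v$ have the same sign for all $y\in\Delta$ and $v\in(0,1)$.
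\end{lemma}

A preference $V$ is \df{locally linear} at an interior lottery $x$ if there is a \df{normal} $u\in U$ such that, for all $a,b\in\R^n$,
\[
u\cdot a>u\cdot b\quad\Longrightarrow\quad V(x+\ep a)>V(x+\ep b)\ \text{ for all small }\ep>0.
\]
It is \df{tame} if it is locally linear at Lebesgue-almost every $x$.

A preference is tame if some utility for it is differentiable, with nonzero gradient, almost everywhere. One example is rank-dependent utility $\sum_iu_i\,w(p_i)$ with $w'>0$ almost everywhere. Every betweenness preference is also tame: by Lemma~\ref{lem:dekel}, it has normal $u(V(x))$ at each interior $x$.

\subsection{Stochastic choice}
A \df{population} is a Borel probability measure $\mu$ on $\cP$ without ties, meaning that $\mu\{V(p)=V(q)\}=0$ whenever $p\ne q$. It is tame if almost all of its members are. A \df{menu} is a finite nonempty set $D\subset\Delta$. The frequency with which $p\in D$ is chosen is
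\[
\rho_\mu(p\mid D)=\mu\{V: V(p)>V(q)\text{ for all }q\in D\setminus\{p\}\}.
\]
We abbreviate $\rho_\mu(p\mid\{p,q\})$ to $\rho_\mu(p,q)$.

A \df{random expected utility} is a population of expected utility preferences. We identify it with a distribution $\nu$ on $U^\circ$. Its frequencies on pairs determine it, by the Cram\'er--Wold theorem. Indeed, $u\cdot d>t$ is the same event as $u\cdot(d-t\one)>0$, and every vector is a positive multiple of a difference of lotteries. \citet{Lin26} uses the same argument for the normal of a betweenness preference at a given lottery, and so shall we.

\subsection{Tests}
A population is \df{$k$-linear} if, for all menus with $|D|\le k$ and all $p\in D$, $r\in\Delta$ and $\alpha\in(0,1)$,
\[
\rho_\mu(p\mid D)=\rho_\mu\big(\alpha p+(1-\alpha)r\ \big|\ \alpha D+(1-\alpha)r\big).
\]
It is \df{linear} if this holds for every $k$. Passing all paired choice tests of independence is the same as being $2$-linear. A countable mixture of linear populations is linear.

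\section{Linearity alone}\label{sec:anything}

Our first result is that continuity and dominance give Linearity no power over the support of the population.

\begin{proposition}\label{prop:anything}
There is a population $\mu$ with support $\cP$ that has the following property. For every $\alpha\in(0,1)$ and $r\in\Delta$, the preference represented by $p\mapsto V(\alpha p+(1-\alpha)r)$ has the same distribution as $V$.

In particular, $\mu$ is linear. It violates Extremeness, so its frequencies are not those of any random expected utility.
\end{proposition}

The invariance in Proposition~\ref{prop:anything} is stronger than Linearity. Give each subject any finite list of choice problems, and let a second group face the same list with all options mixed with $r$. The two groups have the same \emph{joint} distribution of answers.

The utility in the proof is a sum of randomly placed copies of one pattern, at all scales. Mixing with $r$ rescales and shifts the copies, which leaves their distribution unchanged. The difficulty is that a smooth copy at a very large scale would look linear and would swamp the others. We avoid this by letting each copy increase only along Cantor sets. The very large copies are then constant on $\Delta$.

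\section{Tame populations}\label{sec:tame}

\subsection{Extremeness is redundant}
For tame preferences the construction above is impossible. Linearity lets us shrink any menu toward a single lottery, and there each agent acts as an expected utility maximizer.

\begin{proposition}\label{prop:local}
Let $\mu$ be a tame population and $k\ge2$. Then $\mu$ is $k$-linear if and only if there is a random expected utility $\nu$ such that $\rho_\mu=\rho_\nu$ on all menus with at most $k$ lotteries.
\end{proposition}

\subsection{Tests on triples}
Proposition~\ref{prop:local} concerns frequencies. The next result says what the tests reveal about individuals.

\begin{proposition}\label{prop:triples}\leavevmode
\begin{enumerate}
\item If $\mu$ is tame and $3$-linear, then $\mu(\cB)=1$. Moreover, there is a random expected utility $\nu$ with $\rho_\mu=\rho_\nu$ on all menus.
\item There is a tame population with support exactly $\cB$ whose frequencies equal $\rho_\lambda$ on all menus.
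\end{enumerate}
\end{proposition}

So departures from independence that bend indifference curves cannot cancel across a tame population, whereas departures that only rotate them can. In the second statement, a small group whose indifference curves fan in a prescribed way is offset by a large group whose curves fan slightly the other way.

\begin{remark}
Narrower assumptions give sharper conclusions. \citet[Theorem 2]{Lin26} shows that choice frequencies are generated by at most one distribution over disappointment averse preferences. That class contains expected utility. By Proposition~\ref{prop:triples}, a $3$-linear population of disappointment averse agents therefore consists of expected utility maximizers.
\end{remark}

\subsection{Tests on pairs}
When each question has two options, curvature can cancel as well.

\begin{proposition}\label{prop:pairs}\leavevmode
\begin{enumerate}
\item There is a tame, $2$-linear population with $\mu(\cB)<1$.
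\item Let $F\subset\Delta$ be finite, and let $\pi$ be any strict ranking of $F$ that respects dominance. There is a tame population that ranks $F$ according to $\pi$ with positive probability and has $\rho_\mu(p,q)=\rho_\lambda(p,q)$ for all distinct $p,q\in F$.
\end{enumerate}
\end{proposition}

The population in the first statement is explicit. Half of its members maximize the smaller of two expected utilities, as in \citet{Macc}, and half maximize the larger. By Proposition~\ref{prop:triples}, it must fail a test on some triple.

\section{Implications}\label{sec:implications}

First, equal frequencies in a paired choice experiment do not show that subjects satisfy independence, or even betweenness. Whatever finite set of lotteries is used, a positive share of subjects may hold any ranking that respects dominance. This share may be small, so the result limits what the tests can exclude and does not estimate how common the violations are.

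Second, a third option changes what can be learned. If a tame population contains a positive share of agents who violate betweenness, it fails Linearity on some menu of at most three lotteries, whatever the other agents do. The proof points to the menus to use: two lotteries and a mixture of them. Larger menus add no further restriction.

Third, no aggregate test excludes a betweenness preference from the support. To go from betweenness to independence, one needs either a narrower model or several choices from the same person.

Finally, the role of Extremeness depends on the class of preferences. It follows from Linearity for the tame models used in applications. For continuous monotone preferences in general, it has to be assumed.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:dekel}}
Fix $v\in(0,1)$. The sets $\{V>v\}$ and $\{V<v\}$ are nonempty, disjoint, convex and relatively open in $\Delta$. Hence some nonconstant affine function $h$ is nonnegative on the first and nonpositive on the second. Both sets contain interior points of $\Delta$, so $h$ takes both signs on $\Delta$.

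Suppose that $V(y)>v$ and $h(y)=0$. A small move from $y$ toward a lottery with $h<0$ keeps $V>v$ and makes $h$ negative, a contradiction. So $h>0$ on $\{V>v\}$, and likewise $h<0$ on $\{V<v\}$. If $V(y)=v$, moving $y$ toward $\one$ or toward $0$ shows that $y$ is in the closure of both sets. Then $h(y)=0$.

The zero set of $h$ contains an interior lottery, so strict monotonicity makes all coefficients of $h$ positive. Scale them to sum to one. Since $h(v\one)=0$, we get $h(y)=u(v)\cdot y-v$.

If $v_j\to v$, any limit point $u$ of $u(v_j)$ satisfies $u\cdot y\ge v$ on $\{V>v\}$ and $u\cdot y\le v$ on $\{V<v\}$. Thus $u\cdot y=v$ on $\{V=v\}$. That set spans a hyperplane, so $u=u(v)$, and $u(\cdot)$ is continuous.\qed

\subsection{Proof of Proposition~\ref{prop:anything}}
Fix $V_0\in\cP$ and $\ep>0$. We construct a population that has the stated invariance and gives positive probability to the closed ball of radius $6\ep$ around $V_0$. A countable mixture, over a dense set of $V_0$ and a sequence $\ep\to0$, then has support $\cP$. The use of scale-invariant point processes to obtain self-similarity and stationary increments follows \citet{OV}.

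\smallskip\noindent\textbf{Step 1: The pattern.}
For $x\in[0,1]^n$ and $L>0$, let
\[
W(x)=\min_{y\in\Delta}\Big\{V_0(y)+L\max_i(x_i-y_i)^+\Big\}.
\]
This function is nondecreasing and $L$-Lipschitz in the maximum norm, and $W(0)=0$. Also $W\le V_0$ on $\Delta$.

For $x,y\in\Delta$, the coordinatewise minimum $x\wedge y$ is in $\Delta$. It satisfies $V_0(y)\ge V_0(x\wedge y)$, and its distance from $x$ is $\max_i(x_i-y_i)^+$. By uniform continuity of $V_0$, we can therefore fix $L$ so large that $|W-V_0|\le\ep$ on $\Delta$.

Let $\tau(t)$ be twice the distance from $t$ to the nearest integer. Let $\sigma$ be the continuous function with $\sigma(0)=0$ that has slope $0$ where $\tau$ rises and slope $1$ where $\tau$ falls. For $\xi\in[2L,3L]^n$ and $x\in\R^n$, put
\[
g_\xi(x)=W\big(\tau(x_1),\dots,\tau(x_n)\big)+\sum_i\xi_i\,\sigma(x_i).
\]
Because $\xi_i\ge2L$, the function $g_\xi$ is nondecreasing. It is Lipschitz, uniformly in $\xi$. It equals $W(2x)$ on $[0,\frac12]^n$, and $g_\xi(x+e_i)=g_\xi(x)+\xi_i/2$.

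Let $c$ be the Cantor function, extended to $\R$ by $c(t+1)=c(t)+1$. For an integer $m$ to be chosen in Step 4, put $C(t)=c(mt)/m$. Then $C$ is continuous and nondecreasing, $C(t+1)=C(t)+1$, and $|C(t)-t|\le1/m$.

The Cantor set is covered by $2^j$ intervals of length $3^{-j}$. So there is a constant $K$ such that, for $\theta$ uniform on $[0,1)$ and $\delta\le1$,
\begin{equation}\label{eq:cantor}
\Pr\big(C\text{ is not constant on }[\theta,\theta+\delta]\big)\le K\delta^\gamma,
\qquad \gamma=1-\frac{\log2}{\log3}>0.
\end{equation}
Define $G_\xi(x)=g_\xi(C(x_1),\dots,C(x_n))$. It is continuous and nondecreasing, and
\begin{equation}\label{eq:period}
G_\xi(x+e_i)=G_\xi(x)+\xi_i/2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: The random utility.}
Take a Poisson process of points $(\ell,\theta,\xi)$ in $(0,\infty)\times[0,1)^n\times[2L,3L]^n$. Its intensity is $d\ell/\ell$ times the uniform distributions of $\theta$ and $\xi$. For $x\in[0,1]^n$, set
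\begin{equation}\label{eq:Y}
Y(x)=\sum_{(\ell,\theta,\xi)}\ell^2\big[G_\xi(\theta+x/\ell)-G_\xi(\theta)\big].
\end{equation}
Each term is nonnegative, continuous and nondecreasing in $x$.

A term with $\ell\le1$ is at most $K'\ell$, for a constant $K'$. The sum of $\ell$ over the points with $\ell\le\delta$ has mean $\delta$. So these terms converge uniformly, almost surely. By \eqref{eq:cantor}, a term with $\ell>1$ vanishes on all of $[0,1]^n$ except for a set of $\theta$ of measure at most $nK\ell^{-\gamma}$. Since $\int_1^\infty\ell^{-\gamma}\,d\ell/\ell<\infty$, only finitely many of these terms are nonzero. Thus $Y$ is almost surely finite and continuous.

Almost surely there are points with arbitrarily small $\ell$. If $p\ge q$ and $p_i>q_i$, then by \eqref{eq:period} every term with $\ell<p_i-q_i$ is strictly larger at $p$ than at $q$. Hence $Y$ is strictly increasing and represents a random member of $\cP$.

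To rule out ties, let $p_i\ne q_i$, and take the point with the largest $\ell$ below $|p_i-q_i|$. Condition on everything except its mark $\xi_i$. Then $Y(p)-Y(q)$ is affine in $\xi_i$, with slope at least $\ell^2/2$ in absolute value. So it is zero with probability zero.

\smallskip\noindent\textbf{Step 3: Invariance.}
Fix $\alpha$ and $r$, and send each point to
\[
(\ell',\theta',\xi)=\big(\ell/\alpha,\ \ \theta+(1-\alpha)r/\ell \bmod 1,\ \ \xi\big).
\]
This map preserves the intensity. By \eqref{eq:period}, increments of $G_\xi$ are unchanged by integer shifts. Therefore
\[
Y(\alpha x+(1-\alpha)r)-Y((1-\alpha)r)
=\alpha^2\sum(\ell')^2\big[G_\xi(\theta'+x/\ell')-G_\xi(\theta')\big].
\]
As a random function of $x$, the right side is distributed as $\alpha^2Y$. The two sides represent the same preference, which gives the invariance.

\smallskip\noindent\textbf{Step 4: Mass near $V_0$.}
We have $g_\xi(x/2)-g_\xi(0)=W(x)$ on $[0,1]^n$, and the Lipschitz constant of $g_\xi$ does not depend on $m$. So we can choose $m$ large and $\eta$ small to ensure the following. Every point in
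\[
B=[2,2+\eta]\times[0,\eta]^n\times[2L,3L]^n
\]
contributes to \eqref{eq:Y} a term within $4\ep$ of $4W$.

By Markov's inequality, there is $\delta<1$ such that the terms with $\ell\le\delta$ sum to at most $4\ep$ with positive probability. With positive probability $B$ contains exactly one point. The points outside $B$ that have $\ell>\delta$ and a nonzero term lie in a region of finite intensity, so with positive probability there are none.

These three events concern disjoint regions and are independent. On their intersection, $|Y/4-V_0|\le3\ep$ on $\Delta$. The preference represented by $Y$ is then within $6\ep$ of $V_0$.

\smallskip\noindent\textbf{Step 5: Extremeness fails.}
Take distinct $u,u'\in U^\circ$ and an interior $x$. Take a small $d$ with $u\cdot d>0>u'\cdot d$. The preference represented by $y\mapsto\min\{u\cdot(y-x),\,u'\cdot(y-x)\}$ strictly prefers $x$ to both $x+d$ and $x-d$. This is an open condition on $\cP$, and the countable mixture $\mu$ has full support. So $\rho_\mu(x\mid\{x-d,x,x+d\})>0$. Under any random expected utility this frequency is zero.\qed

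\subsection{Proof of Proposition~\ref{prop:local}}
Every random expected utility is linear, which proves one direction. For the other, let $\mu$ be tame and $k$-linear.

If $V$ is locally linear at $x$, its normal is unique and is given by
\[
u_i=\sup\{t\in\mathbf{Q}: V(x+\ep e_i)>V(x+\ep t\one)\text{ for all small }\ep>0\}.
\]
By monotonicity, local linearity need only be checked for rational $a$ and $b$. Hence the set of pairs $(V,x)$ at which it holds is Borel, and the normal is a Borel function on that set. By Fubini's theorem, there is an interior $x$ at which $\mu$-almost every $V$ is locally linear. Let $\nu$ be the distribution of the normal at this $x$.

Let $|D|\le k$ and $p\in D$. For every $\ep\in(0,1)$, Linearity gives
\[
\rho_\mu(p\mid D)=\mu\big\{V(x+\ep(p-x))>V(x+\ep(q-x))\text{ for all }q\in D\setminus\{p\}\big\}.
\]
If $u\cdot p>u\cdot q$ for all such $q$, the event holds for all small $\ep$. If $u\cdot p<u\cdot q$ for some $q$, it fails for all small $\ep$. Fatou's lemma yields
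\begin{equation}\label{eq:sandwich}
\nu\{u\cdot p>u\cdot q\ \ \forall q\in D\setminus\{p\}\}\le\rho_\mu(p\mid D)\le\nu\{u\cdot p\ge u\cdot q\ \ \forall q\in D\}.
\end{equation}

It remains to show that $\nu$ has no ties. Let $p\ne q$ be interior. By continuity and monotonicity of preferences, $\rho_\mu(p,q+\delta\one)$ increases to $\rho_\mu(p,q)$ as $\delta\downarrow0$. By \eqref{eq:sandwich},
\[
\rho_\mu(p,q+\delta\one)\le\nu\{u\cdot p\ge u\cdot q+\delta\}\le\nu\{u\cdot p>u\cdot q\}.
\]
So $\rho_\mu(p,q)\le\nu\{u\cdot p>u\cdot q\}$, and the same holds with $p$ and $q$ exchanged. The two frequencies sum to one. Hence $\nu\{u\cdot(p-q)=0\}=0$.

Every nonzero vector is a multiple of such a difference $p-q$. Thus $\nu$ has no ties, and taking $p-q$ parallel to $e_i$ shows that $\nu(U^\circ)=1$. The two bounds in \eqref{eq:sandwich} now coincide.\qed

\subsection{Proof of Proposition~\ref{prop:triples}}

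\noindent\textbf{Part 1.}
Let $\nu$ be given by Proposition~\ref{prop:local} with $k=3$. Take $p\ne q$, and let $y$ lie strictly between them. The probabilities that $y$ is the best and the worst of the three lotteries are, respectively,
\[
\rho_\mu(y\mid\{p,y,q\})\qquad\text{and}\qquad 1-\rho_\mu(y,p)-\rho_\mu(y,q)+\rho_\mu(y\mid\{p,y,q\}).
\]
Both expressions take the same value under $\nu$, where they are zero. So \eqref{eq:btw} holds almost surely for all rational $p$, $q$ and $\alpha$. By continuity it then holds for all of them, and $\mu(\cB)=1$.

For an interior $p$, let $N_p=u(V(p))$, with $u$ as in Lemma~\ref{lem:dekel}. Then $V(p)>V(q)$ if and only if $N_p\cdot p>N_p\cdot q$. Fix $d\in\R^n$ and $t\in\R$ with $d\ne t\one$, and take $q=p-\ep(d-t\one)$ for small $\ep$. Since $\rho_\mu(p,q)=\rho_\nu(p,q)$,
\[
\mu\{N_p\cdot d>t\}=\nu\{u\cdot d>t\}.
\]
By the Cram\'er--Wold theorem, $N_p$ has distribution $\nu$. Hence $\rho_\mu(p\mid D)=\rho_\nu(p\mid D)$ for every menu $D$ that contains $p$.

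For $p$ on the boundary, mix the menu with an interior lottery and let the weight on that lottery go to zero. Both frequencies converge, because preferences are continuous and ties have probability zero.

\smallskip\noindent\textbf{Part 2.}
Call a continuous, piecewise $C^1$ curve $u:[0,1]\to U^\circ$ \df{admissible} if, for every $y\in\Delta$, the function
\[
s_y(v)=v-u(v)\cdot y
\]
has positive one-sided derivatives at each of its zeros. Since $s_y(0)\le0\le s_y(1)$, the function $s_y$ then has exactly one zero, which we call $V_u(y)$. It is negative before that zero and positive after it.

Uniqueness of the zero makes $V_u$ continuous. The function $V_u$ is strictly increasing because $u(v)\in U^\circ$, and $V_u(t\one)=t$. Its upper and lower contour sets are cut out by half-spaces. So $V_u\in\cB$.

\smallskip\noindent\emph{A condition for cancellation.}
Let $u$ be a random admissible curve with uniformly bounded derivative. Suppose that
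\begin{equation}\label{eq:cancel}
u(1)\text{ has distribution }\lambda,\qquad \E[u'(v)\mid u(v)]=0\ \text{ for almost every }v.
\end{equation}
Fix $p\in\Delta$ and put $N_p=u(V_u(p))$. For every $C^1$ function $\varphi$,
\[
\varphi(N_p)=\varphi(u(1))-\int_0^1 1_{\{v>u(v)\cdot p\}}\,\nabla\varphi(u(v))\cdot u'(v)\,dv .
\]
By \eqref{eq:cancel} the integral has mean zero, so $N_p$ has distribution $\lambda$. Also, $V_u(p)>V_u(q)$ if and only if $N_p\cdot p>N_p\cdot q$. Therefore the distribution of $V_u$ has no ties, and its frequencies equal $\rho_\lambda$ on all menus.

Fix $V_0\in\cB$ and an integer $m\ge2$. We construct a random curve that satisfies \eqref{eq:cancel} and has $|V_u-V_0|\le2/m$ with positive probability. A countable mixture over $m$ and a dense set of $V_0$ then has support $\cB$. It is tame because betweenness preferences are tame.

\smallskip\noindent\emph{The small group.}
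Let $u_0$ represent $V_0$ as in Lemma~\ref{lem:dekel}. Define a curve $a$ by setting $a(j/m)=u_0(j/m)$ for $1\le j\le m-1$. Interpolate linearly between these points, and keep $a$ constant on the first and last intervals.

For the curve $a$, each $s_y$ is affine on every interval of the grid. At an interior grid point $j/m$ it has the sign of $j/m-V_0(y)$. So if it vanishes on an interval between two such points, its slope there is positive. On the first and last intervals its slope is one. Thus $a$ is admissible. The same signs show that $|V_a-V_0|\le1/m$.

By compactness, for all sufficiently small $z$ with $\sum_iz_i=0$, the curve $a+z$ is admissible and $|V_{a+z}-V_0|\le2/m$. Draw $z$ from a smooth density $\chi$ supported in a small ball of such vectors. We normalize $\chi$ so that $a(v)+z$ has density $\chi(w-a(v))$ with respect to $\lambda$. The ball is chosen so that all these densities are supported in one compact subset of $U^\circ$.

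\smallskip\noindent\emph{The large group.}
For small $\ep>0$ and $w\in U$, define
\[
f_v(w)=1-\ep\chi(w-a(v)),\qquad
b(v,w)=-\frac{\ep\chi(w-a(v))}{f_v(w)}\,a'(v).
\]
Choose $\ep$ so that $f_v\ge\frac12$ and $\sum_i|b_i|<1$ everywhere. On each interval of the grid, $b$ is a smooth vector field tangent to $U$, with compact support in $U^\circ$. It satisfies the continuity equation
\[
\partial_vf_v+\operatorname{div}(f_v\,b)=\ep\nabla\chi\cdot a'-\ep\nabla\chi\cdot a'=0.
\]
Let $w(\cdot)$ solve $w'(v)=b(v,w(v))$, with $w(0)$ drawn from the density $f_0/(1-\ep)$. Then $w(v)$ has density $f_v/(1-\ep)$ for every $v$. Each such curve stays in $U^\circ$. It is admissible because $w'(v)\cdot y<1$ for all $y\in\Delta$.

Now let $u=a+z$ with probability $\ep$, and $u=w$ otherwise. The density of $u(v)$ is $\ep\chi(w-a(v))+f_v(w)=1$. Off the grid,
\[
\E[u'(v)\mid u(v)=w]=\ep\chi(w-a(v))\,a'(v)+f_v(w)\,b(v,w)=0.
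\]
So \eqref{eq:cancel} holds, and $|V_u-V_0|\le2/m$ with probability at least $\ep$.\qed

\subsection{Proof of Proposition~\ref{prop:pairs}}

\noindent\textbf{Part 1.}
Fix a small $h\ne0$ with $\sum_ih_i=0$. Draw $w$ uniformly from a ball in $U^\circ$ such that $w_s:=w+sh$ lies in $U^\circ$ for all $s\in[-1,1]$. Independently, draw $(s,t)$ uniformly from the triangle $\{-1<s<t<1\}$ and $c$ uniformly from $[-2,2]$. Put
\[
f(x)=(1-t)\,w_s\cdot x,\qquad g(x)=(1+s)\,w_t\cdot x+c .
\]
The agent's utility is $\min\{f,g\}$ or $\max\{f,g\}$, according to an independent fair coin. Both functions are continuous, strictly increasing and piecewise linear, so the preference is tame.

With positive probability $f(x)=g(x)$ at some interior $x$. Take a small $d$ with $w_s\cdot d>0>w_t\cdot d$. Then $x$ is strictly best, or strictly worst, among $x-d$, $x$ and $x+d$. So betweenness fails with positive probability.

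Now fix $p\ne q$, and write
\[
d=p-q,\qquad A=(1-t)\,w_s\cdot d,\qquad B=(1+s)\,w_t\cdot d .
\]
Almost surely $A$ and $B$ are nonzero. If they have the same sign, that sign determines the choice.

Suppose that $A>0>B$. An agent with utility $\min\{f,g\}$ strictly prefers $p$ if and only if $g(p)>f(q)$. An agent with utility $\max\{f,g\}$ strictly prefers $p$ if and only if $f(p)>g(q)$. If $B>0>A$, the two conditions are exchanged. The thresholds for $c$ lie in $[-2,2]$, so given $(w,s,t)$ the two conditions have probabilities
\[
\frac12+\frac{(1+s)\,w_t\cdot p-(1-t)\,w_s\cdot q}{4}
\quad\text{and}\quad
\frac12+\frac{(1-t)\,w_s\cdot p-(1+s)\,w_t\cdot q}{4}.
\]
Their average is $\frac12+\frac18(A+B)$. Hence
\begin{equation}\label{eq:kink}
\rho_\mu(p,q)=\tfrac12\Pr(w_s\cdot d>0)+\tfrac12\Pr(w_t\cdot d>0)+\tfrac18\,\E\big[(A+B)\,1_{\{AB<0\}}\big].
\end{equation}

We claim that the last term vanishes, even conditional on $w$. If $h\cdot d=0$, the event $AB<0$ is empty. Otherwise put $\kappa=-w\cdot d/(h\cdot d)$, so that $w_s\cdot d=(h\cdot d)(s-\kappa)$. Then $AB<0$ if and only if $s<\kappa<t$, which requires $|\kappa|<1$. In that case the conditional expectation is proportional to
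\begin{multline*}
\int_{-1}^{\kappa}\!\int_{\kappa}^{1}\big[(1-t)(s-\kappa)+(1+s)(t-\kappa)\big]\,dt\,ds\\
=-\frac{(1-\kappa)^2(1+\kappa)^2}{4}+\frac{(1+\kappa)^2(1-\kappa)^2}{4}=0.
\end{multline*}
So by \eqref{eq:kink}, the frequencies on pairs are those of the random expected utility that uses $w_s$ or $w_t$ with equal probability. In particular there are no ties, and $\mu$ is $2$-linear.

\smallskip\noindent\textbf{Part 2.}
Let $O$ be the set of strict rankings of $F$ that respect dominance. Call a pair of lotteries \emph{free} if neither dominates the other. If $F$ has no free pair, then $O=\{\pi\}$ and $\lambda$ will do.

Otherwise, fix an orientation $(p,q)$ of each free pair. Encode each $\omega\in O$ by the vector $x^\omega$ whose $(p,q)$ coordinate is $1$ if $\omega$ ranks $p$ above $q$, and $-1$ if not. Let $P$ be the convex hull of these vectors. Let $\bar x\in P$ be the mean of $x^\omega$ when $\omega$ is the expected utility ranking of an index drawn from $\lambda$.

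We claim that $\bar x$ is an interior point of $P$. If it is not, there is $T\ne0$ with $T\cdot x^\omega\ge T\cdot\bar x$ for all $\omega\in O$. Every ranking that has positive probability under $\lambda$ then minimizes $T\cdot x^\omega$ over $O$.

Fix a free pair $(p,q)$ and let $d=p-q$. This vector has coordinates of both signs. So there is $u\in U^\circ$ that is orthogonal to $d$, and to no difference of lotteries in $F$ that is not parallel to $d$. The indifference classes of $u$ in $F$ lie on lines parallel to $d$. Any way of ordering each class, while keeping the order of $u$ across classes, gives a member of $O$. On these rankings,
\[
T\cdot x^\omega=\text{constant}+\sum_{S}T_S(\omega_S),
\]
where $\omega_S$ is the order within class $S$. Reversing $\omega_S$ changes the sign of $T_S$.

For small $\eta>0$, the indices $u+\eta d$ and $u-\eta d$, once normalized, give rankings of positive probability under $\lambda$. They order every class in opposite ways. Both minimize $T$, so both minimize each $T_S$. The minimum of $T_S$ thus equals its own negative and is zero. By reversal the maximum is zero too, so $T_S$ vanishes identically.

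Comparing two orders of the class of $p$ that differ only by exchanging adjacent $p$ and $q$ gives $T_{(p,q)}=0$. The free pair was arbitrary, so $T=0$. This contradiction proves the claim.

It follows that $\bar x=\ep x^\pi+(1-\ep)x'$ for some $\ep>0$ and $x'\in P$. So some distribution on $O$ gives $\pi$ positive probability and matches $\rho_\lambda$ on all free pairs. It matches on the other pairs by dominance.

It remains to extend each $\omega\in O$ to $\Delta$. Let $R:F\to\{1,\dots,|F|\}$ represent $\omega$. Draw $u$ from $\lambda$ and set
\[
Y(x)=\tfrac12\,u\cdot x+\max_{p\in F}\Big\{R(p)-L\max_i(p_i-x_i)^+\Big\}.
\]
For large $L$, the maximum equals $R(q)$ at each $q\in F$, because $\omega$ respects dominance. Hence $Y$ ranks $F$ according to $\omega$. The function $Y$ is continuous, strictly increasing and piecewise linear, so the preference is tame. The random term $\frac12u\cdot x$ gives ties probability zero.\qed

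\end{document}
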